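\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ol}{\overline}
\newcommand{\lr}{\longrightarrow}
\newcommand{\bq}{{\mathbb Q}}
\newcommand{\bz}{{\mathbb Z}}
\newcommand{\bff}{{\mathbb F}}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\cv}{{\mathcal V}}
\newcommand{\cw}{{\mathcal W}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

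\begin{document}

\title[Universal Galois representations]{Universal representations on
pseudodeformation spaces of $p$-adic Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $F$ be a $p$-adic field, $\ol\rho$ a semisimple mod $p$
representation of its absolute Galois group, and $R$ the universal
deformation ring of the pseudocharacter of $\ol\rho$. Let $m$ be the
greatest common divisor of the multiplicities of the constituents of
$\ol\rho$. We show that the universal pseudocharacter comes from a
representation on some non-empty open subset of $\Spec R$ if and only
if $m=1$. On every irreducible component the obstruction is a Brauer
class of period and index exactly $m$. No restriction is placed on
$p$, on $F$ or on $\ol\rho$. We also find obstructions of every order
on pseudodeformation spaces of number fields.
\end{abstract}

\maketitle

\section{Introduction}

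Let $L$ be a finite extension of $\bq_p$, with ring of integers $\co$
and residue field $k$. Let $\Gamma$ be a profinite group satisfying
Mazur's finiteness condition $\Phi_p$. The case of most interest to us
is the absolute Galois group $G_F$ of a finite extension $F$ of
$\bq_p$. Fix a continuous representation
$$
\ol\rho\,=\,\ol\rho_1^{\,\oplus m_1}\oplus\cdots\oplus
\ol\rho_r^{\,\oplus m_r}\,:\,\Gamma\,\lr\,\GL_d(k)\, ,
$$
where the $\ol\rho_i$ are absolutely irreducible and pairwise
non-isomorphic, and put
$$
m\,:=\,\gcd(m_1,\ldots,m_r)\, .
$$
By a pseudocharacter we mean a determinant in the sense of Chenevier
\cite{Ch}. The pseudocharacter of $\ol\rho$ has a universal
deformation $D^u$, with values in a complete noetherian local
$\co$-algebra $R$. The scheme $\Spec R$ serves as a coarse moduli space
for the semisimple representations whose semisimplified reduction is
$\ol\rho$.

It is a basic problem to decide whether $D^u$ is the pseudocharacter
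of a representation, if not over $R$, then at least over the function
fields of the components of $\Spec R$. If $\ol\rho$ is irreducible,
there is such a representation over $R$ itself (see \cite{Ny, Ro} and
\cite[Theorem 2.22]{Ch}). If all the $m_i$ are equal to one, the theory
of generalised matrix algebras provides a representation over the
function field of each component \cite[\S 1.4]{BC}. That theory is not
available when there are multiplicities. For $\Gamma=G_F$, B\"ockle,
Iyengar and Pa\v{s}k\=unas \cite{BIP} have determined the irreducible
components of $\Spec R$ for every $\ol\rho$, and we solve the problem
in the same generality.

Let $U\subset\Spec R$ be the open subset where $D^u$ is absolutely
irreducible. Over $U$ there is an Azumaya algebra $\ca$ of degree $d$,
together with a homomorphism $\Gamma\lr\ca^\times$ whose reduced norm
is $D^u$ \cite{Ch}. A \textit{universal representation} over an open
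subset $U'\subset U$ is a locally free sheaf $\cv$ on $U'$ with an
isomorphism $\ca|_{U'}\cong\End(\cv)$. The group $\Gamma$ then acts on
$\cv$ with pseudocharacter $D^u$. Recall that the \textit{period} of a
central simple algebra is its order in the Brauer group, and that its
\textit{index} is the least degree of a splitting field.

Our main result is as follows.

\begin{theorem}\label{main}
Let $\Gamma=G_F$. The generic point $\eta$ of any irreducible component
of $\Spec R$ lies in $U$, and the period and the index of $\ca_\eta$
are both equal to $m$. If $m=1$, there is a universal representation
over $U$. If $m>1$, there is none over any non-empty open subset of
$U$.
\end{theorem}

The proof also determines the Schur indices of individual lifts of
$\ol\rho$. If $y$ is an $L$-point of $U$, the Hasse invariant of
$\ca_y$ in $\Br(L)=\bq/\bz$ is the obstruction to defining the
corresponding representation over $L$.

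\begin{theorem}\label{points}
Let $\Gamma=G_F$. There is a finite extension $L_0$ of $\bq_p$,
depending on $F$ and $\ol\rho$, with the following property. If
$L\supset L_0$, then the Hasse invariants of the $L$-points of $U$ are
exactly the elements of $\frac1m\bz/\bz$. Each of these values is taken
on a Zariski dense subset of each irreducible component of $\Spec R$.
\end{theorem}

For number fields we prove less. Corollary \ref{global} gives, under a
hypothesis known in many cases, one component on which the obstruction
has a prescribed order. We do not treat the generic points of the
special fibre of $\Spec R$.

\begin{remark}
The bound ``index divides $m$'' is the easy half. It is proved by
lifting idempotents, as in \cite{BC}, and for finite groups it is
Brauer's theorem that Schur indices divide decomposition numbers. When
$\ol\rho$ is trivial and the maximal pro-$p$ quotient of $\Gamma$ is
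free, the lower bound is essentially Amitsur's theorem that generic
matrices generate a division algebra (see \cite{Sa}). The case
$F=\bq_p$, $d=2$, $p\geq5$ of this situation is described explicitly in
\cite[\S 9]{Pa}. Theorem \ref{main} is a Galois-theoretic counterpart
of Ramanan's theorem \cite{Ra} on Poincar\'e bundles for non-coprime
rank and degree.
\end{remark}

\section{Existence of universal representation}

In this section $\Gamma$ is any profinite group satisfying $\Phi_p$. We
first collect what is needed from \cite{Ch} and \cite{WE}. All
representations of $\Gamma$ over $p$-adic rings, and all cochains, are
continuous.

\begin{remark}\label{facts}
Let $\ol D$ be the pseudocharacter of $\ol\rho$. A continuous
pseudocharacter with values in $L$ has values in $\co$. We say that it
\textit{lifts} $\ol\rho$ if its reduction is $\ol D$.
\begin{enumerate}
\item Let $\Lambda$ be a finite local $L$-algebra with residue field
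$L$. The $\co$-algebra homomorphisms $R\lr\Lambda$ correspond
bijectively to the continuous $\Lambda$-valued pseudocharacters whose
image in $L$ lifts $\ol\rho$ \cite[Theorem 3.17]{Ch}.

\item Let $E$ be the largest quotient of $R[[\Gamma]]$ in which the
Cayley--Hamilton identities for $D^u$ hold. It is a finitely generated
$R$-module, spanned by the image of $\Gamma$, and
$\Gamma\lr E^\times$ is continuous for the adic topology
\cite[Proposition 3.6]{WE}. The pseudocharacter $D^u$ factors through
$E$.

\item The set $U$ is open, $\ca:=E|_U$ is an Azumaya algebra of degree
$d$, and $D^u$ is its reduced norm \cite[Corollary 2.23]{Ch}.
\end{enumerate}
\end{remark}

\begin{remark}\label{basechange}
Let $y\in U$, and let $K$ be an extension of the residue field
$\kappa(y)$. Then $D^u\otimes K$ comes from a homomorphism
$\Gamma\lr\GL_d(K)$ if and only if $K$ splits $\ca_y$. Indeed, such a
homomorphism is absolutely irreducible, so $M_d(K)$ and
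$\ca_y\otimes K$ are both the quotient of $K[\Gamma]$ by the kernel of
the trace form.

Let $L'/L$ be a finite extension, with ring of integers $\co'$ and
residue field $k'$. The universal ring for $\ol\rho\otimes k'$ is
$R\otimes_\co\co'$, and $E$, $U$ and $\ca$ are compatible with this
base change. The map $R\lr R\otimes_\co\co'$ is finite and faithfully
flat. Hence every generic point of $\Spec R$ is the image of a generic
point of $\Spec(R\otimes_\co\co')$.
\end{remark}

\begin{lemma}\label{idempotent}
For each $i$ there is an idempotent $e_i\in E$ whose image in $\ca$ has
reduced rank $m_i$ at every point of $U$.
\end{lemma}

\begin{proof}
The representation $\ol\rho$ gives a surjection
$E\lr\prod_j\End_k(\ol\rho_j)$. Let $\ol e$ be an idempotent of rank
one in the $i$-th factor, and let $x\in E$ be any lift of it. The ring
$R[x]$ is commutative and finite over the complete local ring $R$, so
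it is a product of local rings. Therefore $\ol e$ lifts to an
idempotent $e_i\in R[x]$.

The polynomial $P(t):=D^u(1-e_i+te_i)$ satisfies $P(st)=P(s)P(t)$ and
$P(1)=1$. Its coefficients are thus orthogonal idempotents of $R$ with
sum $1$. As $R$ is local, $P(t)$ is a power of $t$. The element $\ol e$
acts on $\ol\rho$ with rank $m_i$, so reduction modulo the maximal
ideal shows that $P(t)=t^{m_i}$. The lemma now follows from
Remark \ref{facts}(3).
\end{proof}

\begin{theorem}\label{exist}
The class of $\ca$ in $H^2(U,{\mathbb G}_m)$ is killed by $m$, and the
index of $\ca_y$ divides $m$ for every $y\in U$. If $m=1$, then there
is a universal representation over $U$.
\end{theorem}

\begin{proof}
By Lemma \ref{idempotent}, $e_i\ca e_i$ is an Azumaya algebra of degree
$m_i$ with the same Brauer class as $\ca$. So this class is killed by
$m_i$, and its index at any point divides $m_i$. This holds for all
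$i$, which gives the first two assertions. If $m=1$, the class
vanishes. The $\PGL_d$-torsor defined by $\ca$ then lifts to a
$\GL_d$-torsor, which means that $\ca\cong\End(\cv)$ for a locally free
sheaf $\cv$.
\end{proof}

\section{Nonexistence of universal representation}

Let $A$ be a central simple $L$-algebra of degree $d$, and let
$$
\rho\,:\,\Gamma\,\lr\, A^\times
$$
be a homomorphism whose pseudocharacter $\Nrd\circ\rho$ lifts
$\ol\rho$. It defines an $L$-point $x_\rho$ of $\Spec R$. We will show
that if $\rho$ is unobstructed and has enough deformations, then $A$
bounds from below the obstruction at the generic point of a component
through $x_\rho$. It is important that $\rho$ is allowed to be
reducible. For $\Gamma=G_F$ this freedom lets us write down a suitable
$\rho$ on every component.

Choose an isomorphism $A\otimes_L\ol L\cong\End(V)$, so that $V$ is a
representation of $\Gamma$ over an algebraic closure $\ol L$. Its
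cohomology groups are computed over a finite extension of $L$ and then
tensored with $\ol L$. We call $\rho$ \textit{good} if $V$ is
semisimple and its distinct irreducible constituents $V_i$ satisfy the
following two conditions:
\begin{enumerate}
\item[(i)] $H^2(\Gamma,\Hom(V_i,V_j))=0$ for all $i,j$;
\item[(ii)] the dimension of $H^1(\Gamma,\Hom(V_i,V_j))$ is at least
one for $i\neq j$, and at least two for $i=j$.
\end{enumerate}

The first lemma is an instance of the local quiver method of Le Bruyn
and Procesi \cite{LP}. We give a direct proof.

\begin{lemma}\label{irred}
Let $\rho$ be good. There is a cocycle $c\in Z^1(\Gamma,\End V)$ such
that every homomorphism $\rho_t:\Gamma\lr\GL(V[[t]])$ satisfying
$$
\rho_t(\gamma)\,\equiv\,(1+t\,c(\gamma))\,\rho(\gamma)\pmod{t^2}
$$
is absolutely irreducible over $\ol L((t))$.
\end{lemma}

\begin{proof}
Write $V=\bigoplus_i V_i\otimes N_i$, with $\Gamma$ acting trivially on
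the $N_i$. Then
$$
H^1(\Gamma,\End V)\,=\,\bigoplus_{i,j}H^1(\Gamma,\Hom(V_i,V_j))
\otimes\Hom(N_i,N_j)\, .
$$
Using (ii), choose linearly independent classes $\xi_i,\xi_i'$ in
$H^1(\Gamma,\End V_i)$, and for $i\neq j$ choose a non-zero class
$\xi_{ij}$ in $H^1(\Gamma,\Hom(V_i,V_j))$. Let $P_i,Q_i$ generate the
algebra $\End(N_i)$, and let $T_{ij}:N_i\lr N_j$ be non-zero. Take for
$c$ a cocycle representing
$$
\sum_i(\xi_i\otimes P_i+\xi'_i\otimes Q_i)+
\sum_{i\neq j}\xi_{ij}\otimes T_{ij}\, .
$$

Any subrepresentation of $V$ has the form $W=\bigoplus V_i\otimes N_i'$.
Suppose that $c$ has zero image in $H^1(\Gamma,\Hom(W,V/W))$. Then
$N_i'$ is stable under $P_i$ and $Q_i$, so it is $0$ or $N_i$.
Moreover $T_{ij}(N_i')\subset N_j'$ for all $i\neq j$. It follows that
$W=0$ or $W=V$.

Now suppose that $\rho_t$ is not absolutely irreducible. By Puiseux's
theorem it has a non-zero proper invariant subspace over $\ol L((s))$,
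where $s^e=t$ for some $e\geq1$. Let $\cw$ be the intersection of this
subspace with $V[[s]]$. Then $W:=\cw/s\cw$ is a non-zero proper
subrepresentation of $V$. Choose an invariant complement $W'$ to $W$.
By Nakayama's lemma, $\cw$ is the graph of a map
$u=\sum_{l\geq1}u_ls^l$ with $u_l\in\Hom(W,W')$. Write $\rho_t(\gamma)$
as a block matrix $(g_{ab})$ with respect to $V=W\oplus W'$. The
invariance of $\cw$ says that
\begin{equation}\label{graph}
g_{21}+g_{22}u\,=\,u\,(g_{11}+g_{12}u)\, .
\end{equation}
Modulo $s^e$, the blocks $g_{11}$, $g_{22}$, $g_{12}$ are
$\rho_W(\gamma)$, $\rho_{W'}(\gamma)$, $0$. Modulo $s^{e+1}$, the block
$g_{21}$ is $s^ec_{21}(\gamma)\rho_W(\gamma)$. Since $u$ is divisible
by $s$, the coefficient of $s^e$ in \eqref{graph} gives
$$
c_{21}(\gamma)\,=\,u_e-\rho_{W'}(\gamma)\,u_e\,\rho_W(\gamma)^{-1}\, .
$$
So $c$ has zero image in $H^1(\Gamma,\Hom(W,V/W))$, contradicting the
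previous paragraph.
\end{proof}

\begin{proposition}\label{criterion}
Let $\rho:\Gamma\lr A^\times$ be good. Then there is an irreducible
component $Z$ of $\Spec R$ containing $x_\rho$ such that
\begin{enumerate}
\item the generic point $\eta$ of $Z$ lies in $U$;
\item the period of $A$ divides the period of $\ca_\eta$;
\item the $L$-points $y$ of $Z\cap U$ with $\ca_y\cong A$ are Zariski
dense in $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use a twisted form of the scheme of representations studied in
\cite{WE}. For a commutative $R[1/p]$-algebra $\Lambda$, let
$X(\Lambda)$ be the set of $\Lambda$-algebra homomorphisms
$$
j\,:\,E\otimes_R\Lambda\,\lr\,A\otimes_L\Lambda
$$
such that $\Nrd\circ j=D^u$ as polynomial laws. Since $E$ is a finite
$R$-module, this functor is represented by an affine scheme $X$ of
finite type over $R[1/p]$. Let $\pi:X\lr\Spec R$ be the structure map.
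A homomorphism between Azumaya algebras of the same degree is an
isomorphism, and it preserves reduced norms. So $\pi^{-1}(U)$ is an
$\Aut(A)$-torsor over $U[1/p]$. In particular, $\pi$ is flat over $U$.

Let $\Lambda$ be a finite local $L$-algebra with residue field $L$, and
let $\rho_\Lambda:\Gamma\lr(A\otimes\Lambda)^\times$ be a lift of
$\rho$. By Remark \ref{facts}(1), its reduced norm determines a map
$R\lr\Lambda$. The $R$-span of $\rho_\Lambda(\Gamma)$ is compact, so
$\rho_\Lambda$ extends to $R[[\Gamma]]$. By the Cayley--Hamilton
theorem this extension factors through $E$, and we get a
$\Lambda$-point of $X$. In particular, $\rho$ gives a point $x\in X(L)$
above $x_\rho$. Conversely, by Remark \ref{facts}(2), every
$\Lambda$-point of $X$ lifting $x$ arises from a unique $\rho_\Lambda$.
Hence the completed local ring $S:=\widehat\co_{X,x}$ pro-represents
the functor of lifts of $\rho$.

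This functor has tangent space $Z^1(\Gamma,A)$, where $\Gamma$ acts on
$A$ by conjugation. Its obstructions lie in $H^2(\Gamma,A)$, which
vanishes by (i). Therefore
$$
S\,\cong\,L[[t_1,\ldots,t_h]]\, .
$$
Let $\Omega$ be the fraction field of $S$, and let $\xi\in X$ be the
image of $\Spec\Omega$. Since $\Spec S\lr X$ is flat, $\xi$ is the
generic point of an irreducible component of $X$. Put $\eta:=\pi(\xi)$,
and let $Z$ be the closure of $\eta$. It contains the image of
$\Spec S$, and in particular $x_\rho$.

The cocycle of Lemma \ref{irred} defines a map $S\lr\ol L[t]/(t^2)$,
which lifts to a map $S\lr\ol L[[t]]$. By that lemma, the generic point
of $\Spec\ol L[[t]]$ is sent into $U$. So $Z$ meets $U$, and hence
$\eta\in U$. As $\pi$ is flat over $U$, it follows that $Z$ is an
irreducible component of $\Spec R$. This proves (1).

The $\Omega$-point of $X$ is an isomorphism
\begin{equation}\label{iso}
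\ca_\eta\otimes_{\kappa(\eta)}\Omega\,\cong\,A\otimes_L\Omega\, .
\end{equation}
The field $\Omega$ embeds in $L((t_1))\cdots((t_h))$, and a division
algebra remains a division algebra over a field of Laurent series.
Thus $\Br(L)\lr\Br(\Omega)$ is injective, and (2) follows from
\eqref{iso}.

To prove (3), let $f\in R$ be any element such that the open set
$\{f\neq0\}$ contains $\eta$ and is contained in $Z\cap U$. These sets
form a basis of neighbourhoods of $\eta$. So it suffices to find an
$L$-point of $X$ at which $f\neq0$. Choose an affinoid neighbourhood
${\rm Sp}(T)$ of $x_\rho$ in the rigid generic fibre of $\Spf R$. The
map $R[1/p]\lr T$ induces an isomorphism of completed local rings at
$x_\rho$ \cite[Lemma 7.1.9]{dJ}. Hence the analytification of the
$T$-scheme $X\otimes_{R[1/p]}T$ has completed local ring $S$ at $x$. It
is therefore smooth at the rational point $x$, and $x$ has a
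neighbourhood which is a polydisc over $L$. The Taylor expansion of $f$
at $x$ is its image in $S$, which is non-zero because $f(\eta)\neq0$.
So $f$ does not vanish at all the $L$-points of the polydisc.
\end{proof}

This already has consequences for number fields. Let $K$ be a number
field, and $\Sigma$ a finite set of places containing those above $p$
and $\infty$. Let $G_{K,\Sigma}$ be the Galois group of the maximal
extension of $K$ unramified outside $\Sigma$.

\begin{corollary}\label{global}
Let $\sigma:G_{K,\Sigma}\lr\GL_{d_0}(\co)$ be a representation with
absolutely irreducible reduction $\ol\sigma$, such that
$H^2(G_{K,\Sigma},\ad\sigma\otimes L)=0$. If $K$ is totally real,
assume that some complex conjugation has non-scalar image. Let $m\geq1$
and $\ol\rho=\ol\sigma^{\oplus m}$. Then $\Spec R$ has an irreducible
component whose generic point $\eta$ lies in $U$ and for which
$\ca_\eta$ has period and index $m$.
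\end{corollary}

\begin{proof}
Let $\Delta$ be a central division algebra over $L$ with invariant
$1/m$. Take $A=M_{d_0}(L)\otimes\Delta$ and $\rho=\sigma\otimes1$. The
global Euler characteristic formula \cite{NSW} gives
$$
\dim H^1(G_{K,\Sigma},\ad\sigma\otimes L)\,=\,
1+r_2d_0^2+\sum_{v\ {\rm real}}2d_v^+d_v^-\,\geq\,2\, .
$$
Here $r_2$ is the number of complex places, and $d_v^\pm$ are the
dimensions of the eigenspaces of complex conjugation at $v$. So $\rho$
is good, and we apply Proposition \ref{criterion} and
Theorem \ref{exist}.
\end{proof}

\begin{remark}
For the trivial character $\sigma$, the vanishing of $H^2$ is
Leopoldt's conjecture, which is known for abelian fields
\cite[Chapter X, \S 3]{NSW}. So the corollary applies to every
imaginary abelian field, for all $p$, $\Sigma$ and $m$. For $K=\bq$ it
applies to the representations attached to a newform of weight at least
three, at all but finitely many primes of its coefficient field. Indeed
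Weston \cite{We} proves that $H^2(G_{\bq,\Sigma},\ad\ol\sigma)=0$ for
these, where $\Sigma$ consists of $p$, $\infty$ and the primes dividing
the level.
\end{remark}

From now on $\Gamma=G_F$. Let $\mu(F)$ be the group of roots of unity
of $p$-power order in $F$. Local class field theory identifies the
maximal abelian pro-$p$ quotient of $G_F$ with
\begin{equation}\label{ab}
\mu(F)\times\bz_p^{[F:\bq_p]+1}\, ,
\end{equation}
and it allows us to restrict any character of $G_F$ to $\mu(F)$.

\begin{remark}\label{components}
Assume that $L$ contains all conjugates of $F$. For a character
$\chi:\mu(F)\lr\co^\times$, let $Z_\chi\subset\Spec R$ be the closed
subset where the character $D^u:G_F\lr R^\times$ restricts to $\chi$.
The sets $Z_\chi$ cover $\Spec R$, and they are pairwise disjoint in
characteristic zero.

Each $Z_\chi$ is irreducible. To see this, let $X^{\rm gen}$ be the
$R$-scheme of homomorphisms $E\lr M_d$ with determinant $D^u$. It is
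proved in \cite[\S 4]{BIP} that the closed subscheme
$X^{{\rm gen},\chi}$ defined by the above condition is integral. This
subscheme surjects onto $Z_\chi$, since over an algebraically closed
field every pseudocharacter comes from a representation
\cite[Theorem 2.12]{Ch}.
\end{remark}

If $p$ divides $m$ and $\mu(F)\neq1$, then the $m$-fold direct sums
used in Corollary \ref{global} miss every $Z_\chi$ with $\chi$
injective. We reach the remaining components by means of
representations of Heisenberg type with values in symbol algebras. A
\textit{principal unit} of a $p$-adic field is a unit congruent to $1$
modulo the maximal ideal.

\begin{lemma}\label{heisenberg}
Let $F'$ be a finite extension of $\bq_p$, and let $n$ be a power of
$p$. There is a finite extension $L_1$ of $\bq_p$ with the following
property. Suppose that $L\supset L_1$, that $B$ is a central simple
$L$-algebra of degree $n$, and that $\chi':\mu(F')\lr\ol L^\times$ is a
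character. Then there are homomorphisms
$$
\tau_e\,:\,G_{F'}\,\lr\,B^\times\, ,
$$
indexed by the positive integers $e\equiv1\pmod n$, such that
\begin{enumerate}
\item the eigenvalues of every $\tau_e(g)$ are principal units;
\item the restriction of $\Nrd\circ\tau_e$ to $\mu(F')$ is $\chi'$;
\item $\tau_e|_H=\theta^e$, for an open subgroup $H\subset G_{F'}$ and
a character $\theta:H\lr L^\times$ which do not depend on $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
We require $L_1$ to contain the roots of unity of order $|\mu(F')|$. If
$\mu(F')=1$, take $\tau_e=1$. If $n=1$, take for all $\tau_e$ the
extension of $\chi'$ which is trivial on the second factor of
\eqref{ab}. So assume that $\mu(F')\neq1$ and $n>1$. We will twice use
the fact that a non-degenerate bilinear form on a vector space of
dimension at least three cannot vanish identically on a hyperplane.

The space $H^1(G_{F'},\bff_p)$ has dimension $[F':\bq_p]+2$. Since $F'$
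contains the $p$-th roots of unity, the cup product on it is
non-degenerate by local duality. By \eqref{ab}, the classes which lift
to $\bz_p$ form a hyperplane. Hence there are homomorphisms
$\phi_1,\phi_2:G_{F'}\lr\bz_p$ whose reductions satisfy
\begin{equation}\label{cup}
\ol\phi_2\cup\ol\phi_1\,\neq\,0\quad\text{in }H^2(G_{F'},\bff_p)\, .
\end{equation}

Let $C\cong\bq_p/\bz_p$ be the group of roots of unity of $p$-power
order in $\ol L$, with trivial action of $G_{F'}$. Let $\omega\in C$
have order $n$. By Tate's theorem, $H^2(G_{F'},C)=0$
\cite[\S 6.5]{Se2}. So there is a locally constant function
$\lambda:G_{F'}\lr C$ such that
\begin{equation}\label{lambda}
\lambda(g)\lambda(h)\,=\,\omega^{\phi_2(g)\phi_1(h)}\,\lambda(gh)\, .
\end{equation}
We further require $L_1$ to contain $\omega$ and the finitely many
values of $\lambda$.

By \eqref{lambda}, $\lambda^n$ is a character. We claim that it is
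injective on $\mu(F')$. If not, then \eqref{ab} shows that
$\lambda^n=\nu^p$ for some character $\nu:G_{F'}\lr C$. The function
$\lambda^{n/p}\nu^{-1}$ then takes values in the subgroup of order $p$
of $C$, and its coboundary is
$(\omega^{n/p})^{\phi_2(g)\phi_1(h)}$. This contradicts \eqref{cup},
and the claim follows. Consequently there is an integer $l\geq0$ such
that $\lambda^{-ln}$ restricts to $\chi'$ on $\mu(F')$.

Next we choose a presentation of $B$. As $\omega\in L$, the space
$L^\times/(L^\times)^p$ has dimension $[L:\bq_p]+2$, and the $p$-th
Hilbert symbol on it is non-degenerate \cite[Chapter XIV]{Se1}. The
principal units form a hyperplane. So there are principal units $a_0$
and $b$ whose $p$-th Hilbert symbol is non-trivial. Their $n$-th
Hilbert symbol then has order $n$, so it generates the cyclic group
$\Br(L)[n]$. Therefore, for a suitable power $a$ of $a_0$, the algebra
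$B$ is generated by elements $y,z$ with
$$
y^n\,=\,a\, ,\qquad z^n\,=\,b\, ,\qquad zy\,=\,\omega\,yz\, .
$$

Because $a$ and $b$ are principal units and $n$ is a power of $p$, the
powers $y^t$ and $z^s$ are defined for all $s,t\in\bz_p$ by continuity.
They satisfy $z^sy^t=\omega^{st}y^tz^s$. Set
\begin{equation}\label{tau}
\tau_e(g)\,:=\,\lambda(g)^{-l}\;y^{\,le\phi_1(g)}\;z^{\,e\phi_2(g)}\, .
\end{equation}
This is a homomorphism, by \eqref{lambda} and the congruence
$e^2\equiv1\pmod n$.

The element $\tau_e(g)^n$ is the product of
$a^{le\phi_1(g)}b^{e\phi_2(g)}$ with an element of $C$. It is therefore
a principal unit of $L$, which gives (1). If the image of $g$ in the
abelianisation lies in $\mu(F')$, then $\phi_1(g)=\phi_2(g)=0$, so
$\Nrd\tau_e(g)=\lambda(g)^{-ln}$. This gives (2). For (3), let $H$ be
the subgroup on which $\phi_1\equiv\phi_2\equiv0\pmod n$ and
$\lambda=1$, and take $\theta=a^{l\phi_1/n}b^{\phi_2/n}$.
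\end{proof}

\begin{proposition}\label{lifts}
There is a finite extension $L_0$ of $\bq_p$, containing all conjugates
of $F$, with the following property. Suppose that $L\supset L_0$, that
$A$ is a central simple $L$-algebra of degree $d$ and period dividing
$m$, and that $\chi:\mu(F)\lr\co^\times$ is a character. Then there is
a good homomorphism $\rho:G_F\lr A^\times$ lifting $\ol\rho$, with
$x_\rho\in Z_\chi$.
\end{proposition}

\begin{proof}
Let $d_i$ be the dimension of $\ol\rho_i$, and let $F_i$ be the
unramified extension of $F$ of degree $d_i$. An irreducible mod $p$
representation of $G_F$ is tamely ramified. Hence, for $k$ large
enough, $\ol\rho_i$ is induced from a character $G_{F_i}\lr k^\times$.
Let $\psi_i:G_{F_i}\lr\co^\times$ be its Teichm\"uller lift. Write
$m=nm'$, where $n$ is a power of $p$ and $m'$ is prime to $p$. Let
$L_0$ contain the conjugates of $F$, the values of the $\psi_i$, and
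the field $L_1$ given by Lemma \ref{heisenberg} for $F'=F_1$ and this
$n$.

Since $\Br(L)=\bq/\bz$ and period equals index over $L$, we can write
$$
A\,=\,M_{d/m}(\Delta)\, ,\qquad\Delta\,=\,B\otimes_LB'\, ,
$$
with $B$ and $B'$ central simple of degrees $n$ and $m'$. A
homomorphism $G_{F_i}\lr\Delta^\times$ induces a homomorphism
$G_F\lr\GL_{d_i}(\Delta)$, which over $\ol L$ is the usual induced
representation. Regard the $\psi_i$ as taking values in the centre of
$\Delta$. For a character $\chi'$ of $\mu(F_1)$, take $\tau_e$ as in
Lemma \ref{heisenberg}, and put
\begin{equation}\label{rho}
\rho_e\,:=\,\Ind(\psi_1\tau_e\otimes1)\,\oplus\,
(\Ind\psi_1)^{\oplus(m_1/m-1)}\,\oplus\,
\bigoplus_{i\geq2}(\Ind\psi_i)^{\oplus m_i/m}\, .
\end{equation}
This takes values in $\GL_{d/m}(\Delta)=A^\times$. As $\Delta$ has
degree $m$, Lemma \ref{heisenberg}(1) shows that $\rho_e$ lifts
$\ol\rho$. It remains to choose $\chi'$ and $e$.

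The determinant of an induced representation is the original
determinant composed with the transfer, multiplied by a sign character
depending only on the dimension. Under the reciprocity map, the
transfer corresponds to the inclusion $F^\times\subset F_1^\times$. By
Lemma \ref{heisenberg}(2), the restriction of $\Nrd\circ\rho_e$ to
$\mu(F)$ is therefore
$$
\delta\cdot(\chi'|_{\mu(F)})^{m'}\, ,
$$
where the character $\delta$ does not depend on $\chi'$ or $e$. Since
$m'$ is prime to $p$, we may choose $\chi'$ so that this equals $\chi$.
Then $x_{\rho_e}\in Z_\chi$ for all $e$.

Let $V$ be the representation over $\ol L$ defined by $\rho_e$. Let $N$
be an open normal subgroup of $G_F$ contained in $H$ and in the kernels
of all the $\psi_i$. Let $\Theta$ be the finite set consisting of the
trivial character of $N$ and the $G_F$-conjugates of $\theta|_N$. By
Lemma \ref{heisenberg}(3), $V|_N$ is a direct sum of characters $\nu^e$
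with $\nu\in\Theta$. In particular $V$ is semisimple.

Let $\varepsilon$ be the cyclotomic character. By local duality,
$H^2(G_F,\End V)$ is dual to $\Hom_{G_F}(V,V\otimes\varepsilon)$. If
this space is non-zero, then
$$
(\nu/\nu')^e\,=\,\varepsilon|_N\qquad\text{for some }\nu,\nu'\in\Theta\, .
$$
For a given pair $(\nu,\nu')$ this holds for at most one $e$, because
$\varepsilon|_N$ has infinite order. So we can choose $e$ such that
condition (i) holds. The local Euler characteristic formula then gives
$$
\dim H^1(G_F,\Hom(V_i,V_j))\,=\,
\dim\Hom_{G_F}(V_i,V_j)+[F:\bq_p]\dim V_i\dim V_j\, ,
$$
which implies (ii). Thus $\rho=\rho_e$ is good.
\end{proof}

We can now prove the two theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{points}]
Let $L_0$ be as in Proposition \ref{lifts}, and let $L\supset L_0$. By
Theorem \ref{exist}, the invariant of any $L$-point of $U$ lies in
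$\frac1m\bz/\bz$. Conversely, since $m$ divides $d$, every element of
$\frac1m\bz/\bz$ is the invariant of a central simple algebra $A$ of
degree $d$. By Remark \ref{components}, every irreducible component of
$\Spec R$ is one of the $Z_\chi$. Proposition \ref{lifts} gives a good
homomorphism $\rho:G_F\lr A^\times$ with $x_\rho\in Z_\chi$. The point
$x_\rho$ has characteristic zero, so it lies on no other component.
Hence the component $Z$ of Proposition \ref{criterion} is $Z_\chi$, and
part (3) of that proposition is the required density statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eta$ be the generic point of a component. We claim that
$\eta\in U$ and that $m$ divides the period of $\ca_\eta$. By
Remark \ref{basechange}, it is enough to check this when
$L\supset L_0$. In that case, take $A$ of invariant $1/m$ in the
preceding proof. Parts (1) and (2) of Proposition \ref{criterion} give
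the claim.

The period of $\ca_\eta$ divides its index, and the index divides $m$
by Theorem \ref{exist}. So both are equal to $m$. If $m=1$,
Theorem \ref{exist} provides a universal representation over $U$. If
$m>1$, then $\ca$ is non-split at every generic point of $\Spec R$.
Every non-empty open subset of $U$ contains such a point, and therefore
carries no universal representation.
\end{proof}

\end{document}
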